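\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{highlight}[1]
  {\par\medskip\noindent\textbf{#1.}\ \ignorespaces}
  {\par\medskip}

\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\ADC}{\mathsf{ADC}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\GeneralSADC}{\mathsf{General}\text{-}\mathsf{SADC}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\SCAC}{\mathsf{SCAC}}
\newcommand{\WSCAC}{\mathsf{WSCAC}}
\newcommand{\cred}{\leq_{\mathrm{c}}}
\newcommand{\ncred}{\nleq_{\mathrm{c}}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Bot}{\operatorname{bot}}

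\begin{document}

\title{Separating sequences from chains with three finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle $\ADS$ asks for an infinite monotone sequence in a given linear order, and $\ADC$ asks only for a suborder of type $\omega$ or $\omega^*$. Astor, Dzhafarov, Solomon, and Suggs used forcing and Seetapun trees to show that $\ADS$ is not Weihrauch reducible to $\ADC$, even when restricted to orders of type $\omega+\omega^*$. We give a short proof with no forcing, trees, or compactness. It cuts three finite sets out of a single $\ADC$-solution, and observes that two of them commit the reduction to the same direction. The counterexample is computable. We also give short, self-contained proofs of the other three separations in their paper.
\end{abstract}

\maketitle

\section{Introduction}

The ascending/descending sequence principle, $\ADS$, is one of the consequences of Ramsey's theorem for pairs studied by Hirschfeldt and Shore \cite{HS}. Astor, Dzhafarov, Solomon, and Suggs \cite{ADSS} compared it with a variant, $\ADC$, whose solutions are the suborders of type $\omega$ or $\omega^*$. Such a suborder can be thinned effectively to a monotone sequence by anyone who knows which type it has. The main theorem of \cite{ADSS} says that no uniform procedure can get around the need for this information. The relevant notions of reduction are as follows.

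\begin{definition}
Let $\mathsf{P}$ and $\mathsf{Q}$ be problems, each given by its instances and their solutions.
\begin{enumerate}
\item $\mathsf{P} \ured \mathsf{Q}$ (\emph{Weihrauch reducibility}) means that there are Turing functionals $\Phi$ and $\Psi$ that work for every $\mathsf{P}$-instance $X$, in this sense: $\Phi^X$ is a $\mathsf{Q}$-instance, and $\Psi^{X \oplus S}$ solves $X$ whenever $S$ solves $\Phi^X$.
\item $\mathsf{P} \cred \mathsf{Q}$ (\emph{computable reducibility}) means that for each $\mathsf{P}$-instance $X$ there is an $X$-computable $\mathsf{Q}$-instance all of whose solutions, joined with $X$, compute solutions to $X$.
\end{enumerate}
\end{definition}

Suppose $\Phi$ and $\Psi$ reduce $\ADS$ to $\ADC$, and $L$ is a linear order. Once $\Psi$ has output two numbers, it is committed to ascending or to descending. We can then alter $L$ beyond the use so that the commitment cannot be kept. The difficulty is that $\Phi^L$ changes as well, and the finite set that $\Psi$ has read may no longer extend to a solution. So one needs several finite sets, all giving the same commitment, one of which is certain to survive. In \cite{ADSS} these come from a Seetapun tree built on an infinite sequence of finite sets. A separate argument treats the case where no finite tree exists, and the new order is built by forcing. We know of no other proof in the literature.

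Our observation is that the finite sets can be chosen to lie one above another \emph{in the order $\Phi^L$}, by cutting them successively from a single solution. Then one out of any two survives, since either the lower extends upward or the upper extends downward. Among three such sets, two give the same commitment. This replaces the trees and the case analysis. The new order is obtained by moving finitely many points to one end of $L$.

We keep two ideas from \cite{ADSS}. One is the way a commitment is defeated, which appears earlier in Dzhafarov \cite{Dzh}. The other is that finite sets can be extended in an order with no computable solution. Computable instances without computable solutions are used for a similar purpose in \cite{DGHPP} and \cite{Hughes}. Pairs of finite sets, one of which must be extendible, are familiar from Lerman, Solomon, and Towsner \cite{LST}. For further results on the Weihrauch degrees of $\ADS$ and $\ADC$, see \cite{FSS}.

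Section \ref{sec:bkg} defines the principles and states the theorems. Section \ref{sec:lin} proves the main theorem, and then two companion results on linear orders. Section \ref{sec:par} treats partial orders. No result of \cite{ADSS} is assumed.

\section{Background}\label{sec:bkg}

All orders have field $\omega$. The symbol $<$ and intervals such as $[m,n)$ refer to the usual order. For an order $L$ and sets $F$ and $G$, we write $F <_L G$ if $x <_L y$ for all $x \in F$ and $y \in G$.

\begin{definition}
Let $L$ be a linear order and $S$ an infinite set.
\begin{enumerate}
\item $S$ is an \emph{ascending sequence} if $<_L$ agrees with $<$ on $S$, and a \emph{descending sequence} if $<_L$ agrees with $>$ on $S$.
\item $S$ is an \emph{ascending chain} if $(S,<_L)$ has type $\omega$, and a \emph{descending chain} if it has type $\omega^*$.
\item A number is \emph{small} if it has finitely many $L$-predecessors, and \emph{large} if it has finitely many $L$-successors. If each number is one or the other, $L$ is \emph{stable}.
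\end{enumerate}
\end{definition}

\noindent An ascending chain has no large elements, and a descending chain has no small ones. The orders of type $\omega+\omega^*$ are the stable orders with infinitely many elements of each kind.

\begin{highlight}{$\ADS$ and $\SADS$}
Given a linear order, find an ascending or descending sequence. $\SADS$ is the restriction to orders of type $\omega+\omega^*$.
\end{highlight}

\begin{highlight}{$\ADC$ and $\GeneralSADC$}
Given a linear order, find an ascending or descending chain. $\GeneralSADC$ is the restriction to stable orders.
\end{highlight}

\begin{highlight}{$\D^2$}
Given a coloring $c$ of pairs in any finite number of colors such that $\lim_y c(x,y)$ exists for every $x$, find an infinite set on which this limit is constant.
\end{highlight}

The following are Theorems 2.5--2.7 of \cite{ADSS}. The first is the main theorem. Since $\ADC$ and $\SADS$ both reduce to $\ADS$ by the identity, it shows that $\ADC$ is strictly weaker than $\ADS$.

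\begin{theorem}\label{thm:main}
$\SADS \nured \ADC$.
\end{theorem}

\begin{theorem}\label{thm:d2}
$\SADS \nured \D^2$.
\end{theorem}

\begin{theorem}\label{thm:general}
$\GeneralSADC \nured \SADS$.
\end{theorem}

In a partial order, a number is \emph{small}, \emph{large}, or \emph{isolated} if it is, respectively, below, above, or incomparable with almost every number. The order is \emph{weakly stable} if each number is of one of these kinds. It is \emph{stable} if, in addition, small and large numbers do not both occur. These notions are from \cite{JKLLS} and \cite{HS}, respectively.

\begin{highlight}{$\WSCAC$ and $\SCAC$}
Given a weakly stable partial order, find an infinite chain or antichain. $\SCAC$ is the restriction to stable partial orders.
\end{highlight}

\begin{theorem}\label{thm:wscac}
$\WSCAC \ncred \SCAC$.
\end{theorem}

\noindent This is Theorem 2.9 of \cite{ADSS}. Patey \cite{Patey} has already simplified its proof, and obtained a computable witness. We include a short variant of his approach for completeness, and do not claim to improve on his result.

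\section{Linear orders}\label{sec:lin}

\subsection{Preliminaries}

A computation has \emph{use at most $n$} if it queries its oracles only about numbers less than $n$ and pairs of such numbers. We shall defeat commitments by the following observation about a linear order $M$.
\begin{itemize}
\item[$(*)$] Let $x<y$. If $x <_M y$ and $x$ is large, or if $y <_M x$ and $x$ is small, then no $\ADS$-solution to $M$ contains both $x$ and $y$.
\end{itemize}

Given a linear order $L$, let $\Top_n(L)$ be the result of moving $[0,n)$ above $[n,\infty)$, keeping the $L$-order within each of these two sets. Define $\Bot_n(L)$ likewise, moving $[0,n)$ below $[n,\infty)$. Both orders agree with $L$ on $[0,n)$. If $L$ is computable and of type $\omega+\omega^*$, so are they.

The next result is classical, and due to Tennenbaum and Denisov (see \cite{Downey}). We include a proof, for which we claim no novelty.

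\begin{proposition}\label{prop:td}
Some computable linear order of type $\omega+\omega^*$ has no computable $\ADC$-solution.
\end{proposition}

\begin{proof}
The suprema and infima of nonempty c.e.\ sets of rationals in $[0,1]$ can be listed as a uniformly $\emptyset'$-computable sequence of reals. Cantor's diagonal argument gives a $\emptyset'$-computable $\alpha \in [0,1]$ not on the list; in particular, $\alpha$ is irrational. By the limit lemma, $\alpha$ is the limit of a computable sequence of distinct rationals $q_x \in [0,1]$. Put $x <_L y$ if $q_x<q_y$. Then $x$ is small if $q_x<\alpha$, and large if $q_x>\alpha$. If $S$ is an infinite set of small elements, or of large elements, then $\alpha$ is the supremum or infimum of $\{q_x : x \in S\}$, so $S$ is not computable. Thus $L$ has no computable $\ADC$-solution. Also, neither the small nor the large elements form a cofinite set, so $L$ has type $\omega+\omega^*$.
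\end{proof}

\begin{lemma}\label{lem:split}
Let $K$ be a computable linear order with no computable $\ADC$-solution, and let $F <_K G$ be nonempty subsets of $[0,n)$. Then $K$ has an $\ADC$-solution $T$ such that $T \cap [0,n)$ is $F$ or $G$.
\end{lemma}

\begin{proof}
Let $x$ be the $K$-greatest element of $F$, and suppose first that $x$ is not large. There is no $K$-greatest non-large element $z$, since $\{y : z <_K y\}$ would be a computable descending chain. So there are $x <_K z_0 <_K z_1 <_K \cdots$, and $T = F \cup \{z_i : z_i \geq n\}$ is an ascending chain. If $x$ is large, then it is not small. The dual argument gives $x >_K z_0 >_K z_1 >_K \cdots$, and $T = G \cup \{z_i : z_i \geq n\}$ is a descending chain.
\end{proof}

\subsection{Proofs of the theorems}

We start with the main theorem.

\begin{highlight}{Theorem \ref*{thm:main}}
$\SADS \nured \ADC$.
\end{highlight}

\begin{proof}
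Suppose $\Phi$ and $\Psi$ give a reduction. Let $L$ be as in Proposition \ref{prop:td}, let $K = \Phi^L$, and let $S_0$ be an $\ADC$-solution to $K$.

For $i = 0,1,2$ in turn, pick $x_i<y_i$ in the infinite set $\Psi^{L \oplus S_i}$. Choose $u_i>y_i$ bounding the use of these two computations, and large enough that $F_i = S_i \cap [0,u_i)$ is nonempty. Let $S_{i+1}$ consist of the elements of $S_i$ that are $K$-above all of $F_i$ if $S_0$ is ascending, or $K$-below all of $F_i$ if $S_0$ is descending. This removes only finitely many elements, so $S_{i+1}$ is again a solution to $K$.

Of any two of $F_0,F_1,F_2$, one lies entirely $K$-below the other. By the pigeonhole principle, there are $i$ and $j$ with $F_i <_K F_j$ such that the pairs $(x_i,y_i)$ and $(x_j,y_j)$ are both $L$-increasing or both $L$-decreasing. Take $n \geq u_i,u_j$ bounding the use of $\Phi^L$ on pairs from $F_i \cup F_j$. Let
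\[
M =
\begin{cases}
\Top_n(L) & \text{if both pairs are increasing,}\\
\Bot_n(L) & \text{if both pairs are decreasing.}
\end{cases}
\]
Then $M$ is a computable instance of $\SADS$, and by $(*)$ no solution to $M$ contains either pair.

The order $M$ has no computable solution, because it agrees with $L$ on $[n,\infty)$. Hence $\Phi^M$ has none, as $\Psi$ would turn it into one for $M$. By the choice of $n$, we still have $F_i <_{\Phi^M} F_j$. So Lemma \ref{lem:split} gives a solution $T$ to $\Phi^M$ and an $\ell \in \{i,j\}$ with $T \cap [0,n) = F_\ell$. On $[0,u_\ell)$, $M$ agrees with $L$ and $T$ agrees with $S_\ell$. Therefore $\Psi^{M \oplus T}$ contains $x_\ell$ and $y_\ell$, a contradiction.
\end{proof}

The proof applies the reduction only to $L$ and $M$. Thus every proposed reduction fails on one of the computable orders $L$, $\Top_n(L)$, or $\Bot_n(L)$, where $L$ is fixed in advance.

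For $\D^2$ there is no order along which to arrange the finite sets. Instead we use compactness of the space of colorings, a standard device (compare \cite[Theorem 2.6]{DGHPP}), in place of the Seetapun forests of \cite{ADSS}. As in \cite[Theorem 3.2]{Dzh}, we allow one more color at each stage.

\begin{highlight}{Theorem \ref*{thm:d2}}
$\SADS \nured \D^2$.
\end{highlight}

\begin{proof}
Suppose $\Phi$ and $\Psi$ give a reduction. Given $L$ of type $\omega+\omega^*$ and $m<n$, say that $F \subseteq [m,n)$ \emph{points up} if $\Psi^{L \oplus F}(x) = \Psi^{L \oplus F}(y) = 1$, with use at most $n$, for some $x<y$ in $[m,n)$ with $x <_L y$. Define \emph{points down} in the same way, with $y <_L x$.

We claim that for all $L$, $m$, and $k \geq 1$, there are $n>m$ and a direction such that every $k$-coloring of $[m,n)$ has a monochromatic set pointing in that direction. Suppose not. For each $n>m$, the product of the counterexamples for the two directions is a coloring $c_n : [m,n) \to k \times k$ with no monochromatic set pointing either way. By compactness, a subsequence of the $c_n$ converges pointwise to some $c : [m,\infty) \to k \times k$. Choose a solution $H \subseteq [m,\infty)$ to $\Phi^L$ on which $c$ is constant. Pick $x<y$ in $\Psi^{L \oplus H}$ with $x \geq m$, and $u>y$ bounding the use. For some $n \geq u$, $c_n$ agrees with $c$ on $[m,u)$. Then $H \cap [m,u)$ is $c_n$-monochromatic and points up or down. This contradiction proves the claim.

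We now define orders $L_s$ of type $\omega+\omega^*$ and numbers $m_s$ such that $[m_s,\infty)$ is convex in $L_s$. Start with any $L_0$ of this type and $m_0 = 0$. Apply the claim to $L_s$, $m_s$, and $k = s+1$, obtaining $n_s$ and a direction. Let $m_{s+1} = n_s+2$. Form $L_{s+1}$ by rearranging the convex set $[m_s,\infty)$, in its place, as
\begin{align*}
&\{n_s\} + [m_{s+1},\infty) + \{n_s+1\} + [m_s,n_s) && \text{if the direction is up,}\\
&[m_s,n_s) + \{n_s\} + [m_{s+1},\infty) + \{n_s+1\} && \text{if it is down,}
\end{align*}
where each summand keeps its $L_s$-order. Later stages change no comparison involving a number less than $m_{s+1}$. So the $L_s$ converge to a stable order $M$ that agrees with $L_s$ on $[0,n_s)$ for each $s$. It has type $\omega+\omega^*$, since each $n_s$ is small and each $n_s+1$ is large. The elements of $[m_s,n_s)$ are large in $M$ if the direction at stage $s$ is up, and small if it is down.

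Let $f(x) = \lim_y \Phi^M(x,y)$. Take $s$ so large that all values of $f$ are at most $s$, and each value taken on $[m_s,\infty)$ is taken infinitely often. Some $f$-monochromatic $F \subseteq [m_s,n_s)$ points in the direction of stage $s$. Extend $F$ by numbers $\geq n_s$ to an infinite $f$-monochromatic set $H$. Then $H$ solves $\Phi^M$, but $\Psi^{M \oplus H}$ contains a pair forbidden by $(*)$.
\end{proof}

For the third theorem, two finite sets suffice.

\begin{highlight}{Theorem \ref*{thm:general}}
$\GeneralSADC \nured \SADS$.
\end{highlight}

\begin{proof}
Suppose $\Phi$ and $\Psi$ give a reduction, and let $L$ be the usual order on $\omega$. Then $K = \Phi^L$ has type $\omega+\omega^*$, so it has an ascending sequence $S_0$ and a descending sequence $S_1$, and $S_0 <_K S_1$. For $i<2$, pick $x_i \in \Psi^{L \oplus S_i}$. Choose $u>x_0,x_1$ bounding both uses, with each $F_i = S_i \cap [0,u)$ nonempty. Take $n \geq u$ bounding the use of $\Phi^L$ on pairs from $[0,u)$.

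Let $M = \Top_n(L)$, a stable order of type $\omega+n$. It has no descending chain, and $x_0$ and $x_1$ are large in it, so neither belongs to a solution to $M$. The order $\Phi^M$ has type $\omega+\omega^*$ and agrees with $K$ on $[0,u)$. If all elements of $F_0$ are small in $\Phi^M$, then $F_0$ extends by numbers $\geq u$ to an ascending sequence. Otherwise all elements of $F_1$ are large in $\Phi^M$, and $F_1$ extends in the same way to a descending sequence. In either case we have a solution $T$ to $\Phi^M$ such that $\Psi^{M \oplus T}$ contains $x_0$ or $x_1$, a contradiction.
\end{proof}

\section{Partial orders}\label{sec:par}

Following Patey \cite{Patey}, we first build an instance with an immunity property, and only then consider the stable orders it computes. The final step, which places a finite chain below a finite antichain, is from \cite[Section 4]{ADSS}.

\subsection{Preliminaries}

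Call a set of pairs \emph{unbounded} if for every $m$ it contains some $(x,y)$ with $m \leq x<y$. We build the instance in the plane, so that the order axioms need no checking.

\begin{lemma}\label{lem:plane}
There is a weakly stable partial order $P$ with the following property, where $a : \omega \to 2$ is the characteristic function of its set of isolated elements. For every unbounded $P$-c.e.\ set $W$ and all $i,j<2$, some $(x,y) \in W$ has $a(x) = i$ and $a(y) = j$.
\end{lemma}

\begin{proof}
We choose points $p_0,p_1,\ldots$ in the plane, no two on a horizontal or vertical line, and put $x <_P y$ if $p_x$ is less than $p_y$ in both coordinates. At each stage we have $p_0,\ldots,p_{m-1}$ and a nonempty open rectangle $R$, with sides parallel to the axes, that misses the horizontal and vertical lines through these points. All later points and rectangles will lie in $R$. Thus $x<m$ is small if $R$ is northeast of $p_x$, large if $R$ is southwest of $p_x$, and isolated otherwise. In particular, $P$ will be weakly stable.

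Start with $m = 0$ and any $R$. At stage $\langle e,i,j \rangle$, ask whether points $p_m,\ldots,p_{n-1}$ can be added in $R$ so that some $(x,y)$ with $m \leq x<y<n$ enters $W_e^P$ with use at most $n$. If not, $W_e^P$ will not be unbounded; add one point and shrink $R$. If so, add these points. The lines through $p_x$ and $p_y$ cut $R$ into nine cells. Placing the next rectangle in the bottom left cell makes neither $x$ nor $y$ isolated, and the bottom right cell makes both isolated. The bottom middle cell makes only one of them isolated, and the top middle cell only the other. So we can choose the next rectangle to ensure $a(x) = i$ and $a(y) = j$.
\end{proof}

\subsection{Proof of the theorem}

Fix $P$ and $a$ as in Lemma \ref{lem:plane}. Call a set \emph{homogeneous} if it is infinite and $a$ is constant on it. Every infinite chain or antichain of $P$ is homogeneous. No homogeneous set is $P$-computable, by the lemma applied to the set of its pairs.

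\begin{highlight}{Theorem \ref*{thm:wscac}}
$\WSCAC \ncred \SCAC$.
\end{highlight}

\begin{proof}
Otherwise there is a $P$-computable stable partial order $Q$ such that $P \oplus H$ computes a homogeneous set for every solution $H$ to $Q$. From now on, all order-theoretic terms refer to $Q$. Reversing $Q$ if necessary, assume each number is small or isolated. There are infinitely many of each kind, since otherwise a greedy search would give a $P$-computable solution to $Q$.

Identify a binary string with the finite set it describes. Call it \emph{$0$-good} if it is a chain of small elements, and \emph{$1$-good} if it is an antichain of isolated elements. Every $b$-good string has a $b$-good extension with more elements. We claim that for each $b<2$ there are a $b$-good $\sigma_b$, a functional $\Gamma_b$, and $i_b<2$ such that, for every $b$-good $\sigma \succeq \sigma_b$, the set
\[
\{x : \Gamma_b^{P \oplus \tau}(x) = 1 \text{ for some $b$-good } \tau \succeq \sigma\}
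\]
is an infinite subset of $a^{-1}(i_b)$. If not, then for any $\Gamma$ and $i$, every $b$-good string has a $b$-good extension that either makes the corresponding set finite or makes $\Gamma$ output an element outside $a^{-1}(i)$. Treat all pairs $(\Gamma,i)$ in turn, adding an element each time. The result is a solution $H$ to $Q$ such that $P \oplus H$ computes no homogeneous set, contrary to assumption.

Let $W$ be the $P$-c.e.\ set of pairs $(x,y)$ for which there are a chain $\tau_0 \succeq \sigma_0$ and an antichain $\tau_1 \succeq \sigma_1$ with
\[
\tau_0 \setminus \sigma_0 <_Q \tau_1 \setminus \sigma_1
\qquad\text{and}\qquad
\Gamma_0^{P \oplus \tau_0}(x) = \Gamma_1^{P \oplus \tau_1}(y) = 1.
\]
Then $W$ is unbounded. Indeed, given $m$, the claim provides a $0$-good $\tau_0$ yielding some $x \geq m$. Pad $\sigma_1$ with zeros until all numbers beyond its length are $Q$-above all of $\tau_0$. The claim then provides an extension $\tau_1$ of the padded string yielding some $y>x$.

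Now take any $(x,y) \in W$, with witnesses $\tau_0$ and $\tau_1$. If $\tau_0$ is $0$-good, then $a(x) = i_0$. Otherwise some element of $\tau_0 \setminus \sigma_0$ is not small. The small elements are closed downward, so no element of $\tau_1 \setminus \sigma_1$ is small. Hence $\tau_1$ is $1$-good, and $a(y) = i_1$. Thus no pair in $W$ has $a(x) = 1-i_0$ and $a(y) = 1-i_1$, contradicting Lemma \ref{lem:plane}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ADSS}
E.~P. Astor, D.~D. Dzhafarov, R.~Solomon, and J.~Suggs,
\emph{The uniform content of partial and linear orders},
Ann. Pure Appl. Logic \textbf{168} (2017). Numbering follows arXiv:1605.06164.

\bibitem{Downey}
R.~G. Downey,
\emph{Computability theory and linear orderings},
in Handbook of Recursive Mathematics, Vol.~2, North-Holland, 1998.

\bibitem{Dzh}
D.~D. Dzhafarov,
\emph{Strong reductions between combinatorial principles},
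J. Symb. Log. \textbf{81} (2016). arXiv:1504.01405.

\bibitem{DGHPP}
D.~D. Dzhafarov, J.~L. Goh, D.~R. Hirschfeldt, L.~Patey, and A.~Pauly,
\emph{Ramsey's theorem and products in the Weihrauch degrees},
Computability \textbf{9} (2020). arXiv:1804.10968.

\bibitem{FSS}
M.~Fiori-Carones, P.~Shafer, and G.~Sold\`a,
\emph{An inside/outside Ramsey theorem and recursion theory},
Trans. Amer. Math. Soc. \textbf{375} (2022). arXiv:2006.16969.

\bibitem{HS}
D.~R. Hirschfeldt and R.~A. Shore,
\emph{Combinatorial principles weaker than Ramsey's theorem for pairs},
J. Symb. Log. \textbf{72} (2007), 171--206.

\bibitem{Hughes}
N.~A. Hughes,
\emph{Variants of the chain-antichain principle in reverse mathematics},
arXiv:2501.09566.

\bibitem{JKLLS}
C.~G. Jockusch, Jr., B.~Kastermans, S.~Lempp, M.~Lerman, and R.~Solomon,
\emph{Stability and posets},
J. Symb. Log. \textbf{74} (2009), 693--711.

\bibitem{LST}
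M.~Lerman, R.~Solomon, and H.~Towsner,
\emph{Separating principles below Ramsey's theorem for pairs},
J. Math. Log. \textbf{13} (2013).

\bibitem{Patey}
L.~Patey,
\emph{Partial orders and immunity in reverse mathematics},
Computability \textbf{7} (2018). arXiv:1607.04506.

\end{thebibliography}

\end{document}
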